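# Power tails for chains with infinite memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of the stationary solution of $X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t)$ in two situations. In the first, $F$ is linear with nonnegative random matrix coefficients, up to a lighter remainder. In the second, $F$ defines a LARCH process with square summable coefficients. We prove that the tails are exactly of Pareto type and that the process is regularly varying. The index is the critical exponent for the moments of the impulse response. Only summability is required of the coefficients, with no rate of decay and no regularity. This extends the Kesten–Goldie theorem to infinite memory. It applies to ARCH($\infty$) models, to their threshold versions, to a class of integrated models, and to LARCH models with long memory.

## 1. Introduction

A chain with infinite memory is a stationary solution of
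$$X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t),\qquad t\in\mathbb Z,\tag{1.1}$$
driven by independent and identically distributed (iid) innovations $\xi_t$. Doukhan and Wintenberger [8] construct such a solution when $F$ contracts in an Orlicz norm, and they show that the corresponding moment is finite. Their condition is only sufficient. It leaves open how many moments the solution really has, and how its distribution decays. Much of the later theory depends on this information. For instance, the rates of strong approximation in [4] are set by the number of moments, while the concentration inequalities of [1] assume a bounded state space.

We answer both questions for equations of the form
$$X_t=\sum_{j\ge1}A_{t,j}X_{t-j}+R_t .\tag{1.2}$$
Here $A_t=(A_{t,j})_{j\ge1}$ is a function of $\xi_t$. The remainder $R_t$ may depend nonlinearly on the whole past, but its tail is lighter than the one we are going to find.

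When the memory is finite, (1.2) is a stochastic recurrence equation for the vector of the last few values. Kesten [17] proved that its solution has power tails, and Goldie [13] extended the scalar result to asymptotically linear maps. Signed coefficients are treated in [14, 18], and the book [5] surveys the subject. The best known application is the regular variation of GARCH processes [3, 19]. These results rest on random matrices acting on a compact projective space.

With infinite memory, the available results give conditions for stationarity and for the finiteness of prescribed moments. See [7, 10] for ARCH($\infty$) and [11, 12] for LARCH. To our knowledge, the tail has not been identified for either model unless it reduces to a finite-dimensional recursion. There are two obstacles. The projective space is no longer compact. Moreover, if the coefficients do not decay exponentially, neither does any moment of the impulse response, and Kesten's equation for the index degenerates.

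Theorem 3.1 shows that the conclusion of Kesten's theorem nevertheless holds. The proof follows the weights that $X_0$ gives to the past, which form a linear Markov chain on a sequence space. This chain can grow only by passing through states where a few coordinates carry a fixed fraction of the mass, and this localization replaces compactness. The idea of combining localization with supermultiplicativity to obtain two-sided power bounds comes from the work of Junk and Lacoin [15] on directed polymers. We then pass from bounds to exact asymptotics through a Liouville theorem. Its proof adapts the maximum argument of Choquet and Deny, see [9, Chapter XI].

Section 2 fixes the notation. The results are stated in section 3, illustrated in section 4 and proved in section 5.

## 2. Preliminaries

### 2.1. Notation

The process takes values in $\mathbb R^d$ and the $A_{t,j}$ are $d\times d$ matrices. All solutions are causal Bernoulli shifts, that is, $X_t=H(\xi_t,\xi_{t-1},\ldots)$.

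We fix an exponent $s$, which is either in $(0,1]$ or equal to $2$. If $b$ is a vector, a matrix or a sequence of matrices, $|b|^s$ is the sum of the $s$-th powers of the absolute values of all its entries. Products satisfy $|bb'|\le|b||b'|$. For $s\le1$ we also have $|b+b'|^s\le|b|^s+|b'|^s$. The positive constants $c$ and $C$ may change from line to line.

### 2.2. The dual chain

For $D\ge1$, let $\mathcal Y_D$ be the set of sequences $y=(y_k)_{k\ge0}$ of $D\times d$ matrices with $|y|<\infty$. The entries are nonnegative in setting (P) below, and real in setting (L). Put
$$X^{(n)}=(X_{-n-k})_{k\ge0},\qquad \langle y,X^{(n)}\rangle=\sum_{k\ge0}y_kX_{-n-k},$$
and write $X$ for $X^{(0)}$. A coefficient sequence $\alpha=(\alpha_j)_{j\ge1}$ acts on $\mathcal Y_D$ by
$$T_\alpha y=(y_{k+1}+y_0\alpha_{k+1})_{k\ge0}.$$
The *dual chain* and its first coordinate are
$$Y_0=y,\qquad Y_{n+1}=T_{A_{-n}}Y_n,\qquad W_n=Y_n(0).$$
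We write $\mathbb P_y$ and $\mathbb E_y$ to indicate the starting point. The chain is adapted to $\mathcal F_n=\sigma(\xi_0,\ldots,\xi_{-n+1})$, whereas $X^{(n)}$ and $R_{-n}$ are independent of $\mathcal F_n$. Substituting (1.2) $n$ times gives
$$\langle y,X\rangle=\sum_{m<n}W_mR_{-m}+\langle Y_n,X^{(n)}\rangle.\tag{2.1}$$
When $y=(I,0,0,\ldots)$ we write $G_n$ for $W_n$. This is the *impulse response*:
$$G_0=I,\qquad G_n=\sum_{m<n}G_mA_{-m,n-m}.$$

### 2.3. Regular variation

A *test function* is a bounded Lipschitz function that vanishes near the origin. We say that $(X_t)$ is *regularly varying with index $\kappa$* if, for every $n$, the measures
$$x^\kappa\,\mathbb P\big((X_0,\ldots,X_n)/x\in\cdot\,\big)$$
converge against test functions to a nonzero measure as $x\to\infty$. The limit is then homogeneous of degree $-\kappa$.

## 3. The results

### 3.1. Assumptions

The tail index will be
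$$\kappa=\sup\Big\{p\ge s:\ \sum_{n\ge0}\mathbb E|G_n|^p<\infty\Big\}.\tag{3.1}$$
It depends only on the law of $A_0$. We work in one of two settings.

**Setting (P): positive coefficients.** The matrices $A_{t,j}$ are nonnegative and $0<s\le1$.

Take $\alpha^1,\ldots,\alpha^n$ in the support of the law of $A_0$, for the topology defined by $|\cdot|$, and put $T=T_{\alpha^n}\circ\cdots\circ T_{\alpha^1}$. We call $T$ *expanding*, with rate $\rho>1$ and profile $z\in\mathcal Y_1\setminus\{0\}$, if
$$\lim_{l\to\infty}\ \sup_{y\in\mathcal Y_1,\,|y|\le1}\big|\rho^{-l}T^ly-\pi(y)z\big|=0,\qquad \pi(y)=\sum_{k\ge0}y_kv_k,\tag{3.2}$$
for some bounded sequence of nonnegative column vectors $v_k$ with $v_0\ne0$. We assume the following.

- **(P1)** $\sum_n\mathbb E|G_n|^s<\infty$.
- **(P2)** The nonnegative matrix $\bar A$ with entries $\bar A(i,i')=\sum_j\mathbb E\,A_{0,j}(i,i')^s$ is irreducible.
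- **(P3)** The logarithms of the rates of the expanding products generate a dense subgroup of $\mathbb R$.
- **(P4)** $X_t\in\mathbb R_+^d$, $\mathbb E|X_0|^s<\infty$, and $\mathbb E|A_0|^r+\mathbb E|R_0|^r<\infty$ for some $r>\kappa$.

Since $\sum_n\mathbb E\,G_n(i,i')^s\le\sum_k\bar A^k(i,i')$, condition (P1) holds as soon as $\bar A$ has spectral radius less than $1$. For $d=s=1$ this is the contraction condition of [8].

Condition (P3) is the counterpart of Kesten's non-arithmeticity condition, and the appendix gives a simple way to check it. For $d=1$, the map $T_\alpha$ is expanding if $\sum_j\alpha_j>1$ and $\{j:\alpha_j>0\}$ has greatest common divisor $1$. Its rate solves $\sum_j\alpha_j\rho^{-j}=1$.

If $R_t=B(\xi_t)\ge0$ and $\mathbb E|R_0|^s<\infty$, then (P1) shows that $X_0=\sum_nG_nR_{-n}$ defines a solution with $\mathbb E|X_0|^s<\infty$. For nonlinear equations, existence can be taken from [8].

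**Setting (L): LARCH.** Here $d=1$, $s=2$ and
$$X_t=\xi_t\Big(a_0+\sum_{j\ge1}a_jX_{t-j}\Big),\qquad a_0\ne0,\qquad 0<\sum_{j\ge1}a_j^2<1,$$
with real coefficients. Thus $A_{t,j}=\xi_ta_j$ and $R_t=a_0\xi_t$. The innovations have mean $0$, variance $1$ and support $\mathbb R$, and $\mathbb E|\xi_0|^r<\infty$ for some $r>\kappa$ with $r\ge4$. The process is the square integrable solution constructed in [12]. Its values are orthogonal, so $\langle y,X\rangle$ converges in $\mathbb L^2$.

In both settings $\kappa$ is finite, whatever the moments of the data (see Step 1 of the proof of lemma 5.3). The conditions involving $r$ therefore hold whenever the data have moments of all orders.

### 3.2. Tails and regular variation

**Theorem 3.1.** *Assume (P) or (L). Then $\kappa>s$. There are a constant $c_*\ge0$ and a continuous function $h$ on $\mathcal Y_1$ with the following properties. The function $h$ is positive away from the origin, is homogeneous of degree $\kappa$, and depends only on the law of $A_0$.*

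*(a) For every $y\in\mathcal Y_1$,*
$$\lim_{x\to\infty}x^\kappa\,\mathbb P\big(\langle y,X\rangle>x\big)=c_*\,h(y).$$
*In setting (L), $h(-y)=h(y)$.*

*(b) The constant $c_*$ is positive in setting (L). It is positive in setting (P) if $R_0\ge0$ and $\mathbb P(R_0\ne0)>0$. For a general remainder, $c_*=0$ only if $\mathbb E|X_0|^p<\infty$ for some $p>\kappa$.*

*(c) If $c_*>0$, the process $(X_t)$ is regularly varying with index $\kappa$.*

In particular, when $c_*>0$, the moment $\mathbb E|X_0|^p$ is finite if and only if $p<\kappa$. The function $h$ solves $h(y)=\mathbb E\,h(T_{A_0}y)$, and lemma 5.7 shows that it is the only solution in a natural class, up to a factor.

The index can be computed from models with finite memory.

**Proposition 3.1.** *In setting (P), let $\kappa_n$ be the exponent (3.1) of the truncated coefficients $A_{t,j}\mathbf 1_{\{j\le n\}}$. Then $\kappa_n$ decreases to $\kappa$.*

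**Remark 3.1.** The theorem does not treat stationary solutions for which (P1) fails for every $s\le1$. Nor does it treat maps $F$ that remain nonlinear at infinity. As in Kesten's theorem, $c_*$ is not explicit.

## 4. Examples

### 4.1. ARCH($\infty$) models

Let $\varepsilon_t=\sigma_t\xi_t$ and $\sigma_t^2=a_0+\sum_{j\ge1}a_j\varepsilon_{t-j}^2$, with $a_0>0$ and $a_j\ge0$. We may assume that $\{j\ge1:a_j>0\}$ has greatest common divisor $1$. Otherwise the process splits into independent interlaced copies of such a model.

**Corollary 4.1.** *Assume that $\xi_0^2$ has no atom and has moments of all orders, that $\mathbb P(\xi_0^2\sum_{j\ge1}a_j>1)>0$, and that*
$$\mathbb E|\xi_0|^{2s}\sum_{j\ge1}a_j^s<1\quad\text{for some }s\in(0,1].\tag{4.1}$$
*Then $(\varepsilon_t^2)$ is regularly varying with index $\kappa$, and*
$$\mathbb P(|\varepsilon_0|>x)\sim c_1x^{-2\kappa},\qquad \mathbb P(\sigma_0>x)\sim c_2x^{-2\kappa},$$
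*with $c_1,c_2>0$. If $\mathbb E\xi_0^2\sum_{j\ge1}a_j<1$, then (4.1) holds and $\kappa>1$. If $\mathbb E\xi_0^2\sum_{j\ge1}a_j=1$ and (4.1) holds, then $\kappa=1$.*

*Proof.* Take $X_t=\varepsilon_t^2$, $A_{t,j}=\xi_t^2a_j$ and $R_t=a_0\xi_t^2$. The support of $\xi_0^2$ has uncountably many points $u$ with $u\sum_j a_j>1$. They give distinct rates, so (P3) holds and theorem 3.1 applies. In the finite variance case take $s=1$.

In the integrated case $\sum_n\mathbb EG_n=\infty$, so $\kappa\le1$. The total mass $\sum_kY_n(k)$ is then a martingale of mean one that dominates $G_n$. Hence $\mathbb P(\sup_nG_n\ge x)\le1/x$, and the lower bound in lemma 5.3 gives $\kappa\ge1$. ∎

Douc, Roueff and Soulier [7] show that (4.1) holds for the FIGARCH model of [2] when its memory parameter is close enough to $1$. These processes thus satisfy $\mathbb P(|\varepsilon_0|>x)\sim c_1x^{-2}$.

### 4.2. Other models

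**Threshold ARCH($\infty$).** Let $\delta>0$, $\varepsilon_t=\sigma_t\xi_t$ and
$$\sigma_t^\delta=a_0+\sum_{j\ge1}\big(a_j^+(\varepsilon_{t-j}^+)^\delta+a_j^-(\varepsilon_{t-j}^-)^\delta\big),$$
with $a_0>0$ and nonnegative coefficients. The column $X_t=((\varepsilon_t^+)^\delta,(\varepsilon_t^-)^\delta)^\top$ solves (1.2) with
$$A_{t,j}=((\xi_t^+)^\delta,(\xi_t^-)^\delta)^\top(a_j^+,a_j^-).$$
Suppose that $\xi_0$ has a positive density and moments of all orders, that some $a_j^-$ is positive, and that $\{j:a_j^+>0\}$ has greatest common divisor $1$. By the appendix, every large positive innovation gives an expanding map. The theorem applies if, for some $s\le1$,
$$\mathbb E(\xi_0^+)^{\delta s}\sum_j(a_j^+)^s+\mathbb E(\xi_0^-)^{\delta s}\sum_j(a_j^-)^s<1 .$$

**Nonlinear ARCH($\infty$).** Consider the model $X_t=\xi_t(a_0+\sum_j\psi_j(X_{t-j}))$ of [8], with $\xi_t\ge0$, $a_0>0$ and $\mathbb E\xi_0\sum_j\operatorname{Lip}\psi_j<1$. Suppose that $0\le\psi_j(x)-a_jx\le b_j$ on $\mathbb R_+$, with $a_j\ge0$ and $\sum_j b_j<\infty$. Then $a_0\xi_t\le R_t\le C\xi_t$. If the linear model with the same $a_j$ satisfies (P), both models have exact power tails with the same index.

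**LARCH.** With standard Gaussian innovations, every LARCH process in setting (L) satisfies
$$\mathbb P(X_0>x)\sim\mathbb P(X_0<-x)\sim c\,x^{-\kappa},\qquad \kappa>2.$$
This includes the long memory case of [12], in which $\sum_j|a_j|=\infty$.

## 5. Proofs of the main results

Sections 5.1 and 5.2 give two-sided bounds for the growth of the dual chain. Section 5.3 transfers them to $X$. Section 5.4 classifies the possible limits, and section 5.5 concludes. The two settings are treated together.

### 5.1. Preliminaries

Put $q=r/s>1$ and
$$U_n=\sum_{m<n}|W_m|^s,\qquad U=U_\infty,\qquad \Psi(y)=\mathbb E_yU .$$
We use the martingale and the stopping times
$$N_n=\mathbb E[U\mid\mathcal F_n]=U_n+\Psi(Y_n),\qquad \tau_x=\inf\{n\ge0:N_n>x^s\}.$$
For the starting point $(I,0,\ldots)$ we write $V_n$ and $V$ instead of $U_n$ and $U$. Set
$$W^*=\sup_n|W_n|,\qquad g(x)=\mathbb P\big(\sup_n|G_n|\ge x\big).$$
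The cones of *localized* states are
$$L_J=\Big\{y:\ \max_{k<J}|y_k|>|y|/J\Big\},\qquad J\ge2 .$$
They increase with $J$ and exhaust $\mathcal Y_D\setminus\{0\}$.

Let $G^{(k)}$ be the impulse response built from $A_{-k},A_{-k-1},\ldots$, and let $V_n^{(k)}$ be the corresponding copy of $V_n$. By linearity,
$$W_n=\sum_{k\le n}y_kG^{(k)}_{n-k}.\tag{5.1}$$

In setting (L) we use the Burkholder–Davis–Gundy (BDG) inequality in the following form [6, 16]. Let $M$ be a Hilbert-valued martingale starting at $0$, with increments $d_k$. Let $\Gamma$ be convex and increasing, with $\Gamma(0)=0$ and $\Gamma(2t)\le2^r\Gamma(t)$. Then
$$\mathbb E\,\Gamma\big(\sup_n\|M_n\|\big)\le C_r\,\mathbb E\,\Gamma\Big(\big(\textstyle\sum_k\|d_k\|^2\big)^{1/2}\Big).$$

**Lemma 5.1.**

*(i) $|y|^s\le\Psi(y)\le C|y|^s$.*

*(ii) There is a constant $K$ such that $\mathbb E_y\Phi(U_n)\le K\,\mathbb E\Phi(|y|^sV_n)$ for $1\le n\le\infty$ and every convex increasing $\Phi$ with $\Phi(0)=0$ and $\Phi(2t)\le2^q\Phi(t)$.*

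*(iii) $\mathbb P_y(W^*\ge c|y_0|x)\ge c\,g(x)$ for all $y$ and all $x>0$.*

*(iv) There is $c_J>0$ such that each $y\in L_J$ admits $k<J$ with*
$$\mathbb P_y\big(|W_k|\ge c_J|y|,\ |Y_k|\le|y|/c_J\big)\ge c_J .$$

*Proof in setting (P).* We have $W_k\ge y_k$ entrywise, and (5.1) gives $U_n\le\sum_k|y_k|^sV_n^{(k)}$. This proves (i), and (ii) follows by Jensen's inequality. It also proves (iv), because $|Y_k|\le C|y|$ when $A_0,\ldots,A_{-k+1}$ stay in a bounded set.

By positivity and (P2),
$$W_{n+n'}\ge W_nG^{(n)}_{n'},\qquad\text{and for all }i,i'\text{ there is }n\text{ with }\mathbb P\big(G_n(i,i')\ge c\big)\ge c.\tag{5.2}$$
Let the largest entry of $y_0$ lie in column $i$. For some $i'$, with probability at least $g(x)/d$, row $i'$ of some $G_n$ has an entry larger than $cx$. First pass from $i$ to $i'$ by (5.2), then use this event for the independent continuation. This gives (iii).

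*Proof in setting (L).* Write $a=(a_j)_{j\ge1}$. The terms of $W_k=y_k+\sum_{m<k}W_m\xi_{-m}a_{k-m}$ are orthogonal. Hence $\Psi(y)=|y|^2/(1-|a|^2)$, which is (i).

For $n\ge1$ we have $G_n=\xi_0H_n$, where $H_n$ is a function of $\xi_{-1},\xi_{-2},\ldots$. So (5.1) expresses the vector $(W_m-y_m)_{m<n}$ as a sum over $k$ of martingale differences for the forward filtration of the innovations. The $k$-th one has squared norm at most $|y_k|^2V_n^{(k)}$. The BDG inequality with $\Gamma(t)=\Phi(t^2)$, Jensen's inequality and $V_n\ge1$ give (ii).

When the first $J$ innovations are small, $Y_k$ is close to the $k$-th shift of $y$, relative to $|y|$. This gives (iv).

For real $b,u$ and $t>0$,
$$\mathbb P(|b\xi_0+u|\ge t/2)\ge c\,\mathbb P(|b\xi_0|\ge t).\tag{5.3}$$
This is clear if $|u|\le t/2$. Otherwise it suffices that $b\xi_0u\ge0$, which has probability at least $\min(\mathbb P(\xi_0\ge0),\mathbb P(\xi_0\le0))$. Now $W_n$ equals $y_0\xi_0H_n$ plus a term that does not involve $\xi_0$. Condition on the other innovations, choose $n\ge1$ maximizing $|H_n|$, and apply (5.3) to the largest coordinate of $y_0$. This proves (iii) for $x>1$. For $x\le1$ it is trivial. ∎

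By (i), we have $|Y_n|^s\le N_n$ and $U_{n+1}\le N_n$. In particular $U_{\tau_x}\le x^s$. Also $|Y_n|^s\le N_n-U_n\to0$, almost surely and in mean. The last term of (2.1) therefore tends to $0$ in probability. For any stopping time $\tau\le\infty$ we get
$$\langle y,X\rangle=\sum_{m<\tau}W_mR_{-m}+\mathbf 1_{\{\tau<\infty\}}\langle Y_\tau,X^{(\tau)}\rangle.\tag{5.4}$$

The next lemma says that growth is produced only in localized states.

**Lemma 5.2.** *If $J$ is large enough, then for every $y$ and every stopping time $\tau\le\infty$,*
$$\mathbb E_y\sup_{n\le\tau}N_n^q\le C|y|^r+C\,\mathbb E_y\sum_{m<\tau}|Y_m|^{r-s}|W_m|^s\,\mathbf 1_{\{Y_m\in L_J\}}.$$

*Proof.* Let $\Delta_n=N_{n+1}-N_n$, and let $y'$ denote the shift of $y$.

In setting (P), $\Psi$ is monotone and subadditive. Hence $0\le\Psi(T_\alpha y)-\Psi(y')\le C|y_0|^s|\alpha|^s$, and
$$|\Delta_n|\le C|W_n|^s(1+|A_{-n}|^s).$$
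Put $\lambda(y)=|y_0|$ in this case.

In setting (L), put $\lambda(y)=|y_0|+|\sum_{k\ge1}a_ky_k|$. The explicit form of $\Psi$ gives
$$|\Delta_n|\le C|W_n|\,\lambda(Y_n)(1+\xi_{-n}^2).$$

In both cases $\lambda(y)\le C|y|$, and $N_n\in\mathbb L^q$ for each $n$. The remainder in the first-order Taylor expansion of $(N_n+\Delta_n)^q$ is at most $C|\Delta_n|^q$ if $q\le2$. It is at most $C(N_n^{q-2}\Delta_n^2+|\Delta_n|^q)$ if $q\ge2$. Recall that $q\ge2$ in setting (L). With $\gamma=\min(q-1,1)$ we obtain
$$\mathbb E[N_{n+1}^q\mid\mathcal F_n]\le N_n^q+C\Big(\frac{\lambda(Y_n)^s}{N_n}\Big)^{\gamma}N_n^{q-1}|W_n|^s.\tag{5.5}$$

Fix $\epsilon>0$. For large $J$ we have $\lambda(y)\le\epsilon|y|$ outside $L_J$. In setting (L) this follows by applying the Cauchy–Schwarz inequality separately to $k<J$ and to $k\ge J$. The last term of (5.5) is then at most $C\epsilon^{s\gamma}N_n^{q-1}|W_n|^s$, unless $Y_n\in L_J$ and $N_n\le\epsilon^{-s}|Y_n|^s$. In that case it is at most $C_\epsilon|Y_n|^{r-s}|W_n|^s$.

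For bounded $\tau$, Doob's inequality gives
$$\mathbb E\sum_{n<\tau}N_n^{q-1}|W_n|^s\le\mathbb E\sup_{n\le\tau}N_n^q\le C\,\mathbb EN_\tau^q .$$
Sum (5.5) over $n<\tau$ and choose $\epsilon$ small enough to absorb this term. Monotone convergence removes the bound on $\tau$. ∎

From now on $L=L_J$, with $J$ large enough for lemma 5.2.

### 5.2. Two-sided bounds for the dual chain

**Lemma 5.3.** *We have $\kappa>s$, and $cx^{-\kappa}\le g(x)\le Cx^{-\kappa}$ for $x\ge1$. For every $y$,*
$$\mathbb P_y(\tau_x<\infty)\le C(|y|/x)^\kappa,\qquad x>0,\tag{5.6}$$
$$\mathbb E_y\sup_{n\le\tau_x}N_n^q\le C|y|^\kappa x^{r-\kappa},\qquad x\ge|y|.\tag{5.7}$$

*Proof.* In Steps 1 to 4 the chain starts from $(I,0,\ldots)$.

*Step 1: upper bound for $g$.* Stop when $|G_n|$ first reaches $x$ and use lemma 5.1(iii). This gives $g(cxx')\ge c\,g(x)g(x')$. The function $\tilde g(x)=c\,g(x/c)$ is therefore supermultiplicative. If $\sum_n\mathbb E|G_n|^p<\infty$, then
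$$\tilde g(x)^n\le\tilde g(x^n)\le C_px^{-np}\quad\text{for all }n,$$
so $\tilde g(x)\le x^{-p}$. Letting $p$ increase to $\kappa$ gives $g(x)\le Cx^{-\kappa}$.

The function $g$ never vanishes, by (3.2) in setting (P) and because $\xi_0$ is unbounded in setting (L). So $\kappa<\infty$. This step uses no moment of order $r$.

*Step 2: visits to $L$.* For $t\ge1$,
$$\mathbb E\sum_m|Y_m|^{r-s}|W_m|^s\,\mathbf 1_{\{Y_m\in L,\ |Y_m|\le t\}}\le Ct^{r-\kappa}.\tag{5.8}$$
Indeed, the terms with $|Y_m|\le1$ contribute at most $\mathbb EV$. By lemma 5.1(iv), the chain visits $L\cap\{2^k<|y|\le2^{k+1}\}$ with probability at most $Cg(c2^k)\le C2^{-k\kappa}$. From the first such visit on, $\sum_m|W_m|^s$ has conditional mean at most $C2^{ks}$. This set thus contributes at most $C2^{k(r-\kappa)}$, and (5.8) follows.

Since $|Y_m|\le x$ for $m<\tau_x$, lemma 5.2 now yields, for $x\ge1$,
$$\mathbb EN_{\tau_x}^q\le Cx^{r-\kappa},\qquad \mathbb P(V>x^s)\le\mathbb P(\tau_x<\infty)\le Cx^{-\kappa}.\tag{5.9}$$

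*Step 3: criticality.* With $K$ as in lemma 5.1(ii), we claim that
$$K\,\mathbb E\big[|Y_{\tau_x}|^\kappa;\ \tau_x<\infty\big]\ge1\qquad\text{for all }x\ge1.\tag{5.10}$$
Suppose not. By (5.9) and dominated convergence, there is $p\in(\kappa,r)$ for which
$$b=K\,\mathbb E\big[|Y_{\tau_x}|^p;\tau_x<\infty\big]<1 .$$
Split $V_n$ at $\tau_x$. The part before $\tau_x$ is at most $x^s$. For the rest, apply the Markov property and lemma 5.1(ii) with $\Phi(t)=t^{p/s}$. In $\mathbb L^{p/s}$ we get
$$\|V_n\|_{p/s}\le x^s+b^{s/p}\|V_n\|_{p/s}.$$
These norms are finite, hence bounded in $n$. Then $\sum_n\mathbb E|G_n|^p\le\mathbb EV^{p/s}<\infty$, contrary to (3.1). This proves (5.10).

Since $\mathbb E[|Y_{\tau_x}|^s;\tau_x<\infty]\le\mathbb E[V;\tau_x<\infty]\to0$, it follows that $\kappa>s$.

*Step 4: lower bound for $g$.* Hölder's inequality, (5.9) and (5.10) give $\mathbb P(\tau_x<\infty)\ge cx^{-\kappa}$. Let $\sigma$ be the first visit to $L\cap\{|y|>\epsilon x\}$, where $\epsilon x\ge1$. Lemma 5.2 at time $\tau_x\wedge\sigma$ and (5.8) show that
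$$x^r\,\mathbb P(\tau_x<\infty,\ \sigma=\infty)\le C(\epsilon x)^{r-\kappa}.$$
For a fixed small $\epsilon$ this leaves $\mathbb P(\sigma<\infty)\ge cx^{-\kappa}$. By lemma 5.1(iv), $g(c\epsilon x)\ge cx^{-\kappa}$ for large $x$. The lower bound follows since $g$ is monotone.

*Step 5: general starting points.* Let $\Phi(t)=t^q$ on $[0,1]$ and $\Phi(t)=1+q(t-1)$ for $t\ge1$. Doob's inequality, lemma 5.1(ii) and (5.9) give
$$\mathbb P_y(\tau_x<\infty)\le\mathbb E_y\Phi(U/x^s)\le K\,\mathbb E\Phi(|y|^sV/x^s)\le C\Big(\frac{|y|}x\Big)^{\kappa}\int_0^\infty\Phi'(t)\,t^{-\kappa/s}\,dt .$$
The integral converges because $1<\kappa/s<q$. This is (5.6). Integrating it, with $N^*=\sup_nN_n$,
$$\mathbb E_y\min(N^*,x^s)^{p/s}\le C_p|y|^\kappa x^{p-\kappa}\qquad\text{for }p>\kappa.\tag{5.11}$$
For $\tau=\tau_x$, the sum in lemma 5.2 is at most $\min(N^*,x^s)^q$. This proves (5.7). ∎

### 5.3. From the dual chain to the process

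We need one estimate for two kinds of sums. In the first, $\zeta_m=R_{-m}$. In the second, an integer $k\ge1$ is fixed and $\zeta_m$ is the sequence with terms $A_{-m,i-m}\mathbf 1_{\{i-m>k\}}$, $i\ge0$. In both cases $|\zeta_m|$ is independent of $\mathcal F_m$ and has the law of $|\zeta_0|$.

**Lemma 5.4.** *For every $y$ and $x>0$,*
$$\mathbb E_y\sup_{n\le\tau_x}\Big|\sum_{m<n}W_m\zeta_m\Big|^r\le C\,\mathbb E|\zeta_0|^r\,|y|^\kappa x^{r-\kappa}.$$

*Proof.* Let $\Sigma=\sum_{m<\tau_x}|W_m|^s|\zeta_m|^s$. The left side is at most $C\,\mathbb E_y\Sigma^q$, by subadditivity in setting (P) and by the BDG inequality in setting (L).

Choose $\gamma\in(0,1)$ such that $p=s+s\gamma(q-1)>\kappa$. By Hölder's inequality, omitting the terms with $W_m=0$,
$$\Sigma^q\le\Big(\sum_{m<\tau_x}|W_m|^sU_{m+1}^{-\gamma}\Big)^{q-1}\sum_{m<\tau_x}|W_m|^sU_{m+1}^{\gamma(q-1)}|\zeta_m|^r .$$
The first sum is at most $\int_0^{x^s}t^{-\gamma}dt$. The variable $U_{m+1}$ and the event $\{m<\tau_x\}$ are $\mathcal F_m$-measurable. Therefore
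$$\mathbb E_y\Sigma^q\le Cx^{r-p}\,\mathbb E|\zeta_0|^r\;\mathbb E_yU_{\tau_x}^{p/s},$$
and (5.11) concludes the proof. ∎

Use (5.4) on the event $\{\tau_x=\infty\}$. Then (5.6) and lemma 5.4 give
$$\mathbb P(|\langle y,X\rangle|>x)\le C(|y|/x)^\kappa.\tag{5.12}$$

There is a matching lower bound in setting (L), and in setting (P) when $R_0\ge0$ and $\mathbb P(R_0\neq0)>0$:
$$\mathbb P(|\langle y,X\rangle|\ge x)\ge c_J(|y|/x)^\kappa\qquad\text{for }y\in L_J,\ x\ge|y|.\tag{5.13}$$
To prove it, stop at the first $n$ with $|W_n|\ge x$. In setting (P) we have $\langle y,X\rangle\ge W_nX_{-n}$, and by (5.2) each coordinate of $X_0$ is positive with positive probability. In setting (L), the only term of (2.1) that involves $\xi_{-n}$ is $W_nX_{-n}$, so (5.3) applies conditionally on the other innovations. In both cases
$$\mathbb P(|\langle y,X\rangle|\ge cx)\ge c\,\mathbb P_y(W^*\ge x).$$
Parts (iv) and (iii) of lemma 5.1 and the lower bound for $g$ now give (5.13).

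For a test function $\phi$ on $\mathbb R^D$, put
$$f(y)=\mathbb E\,\phi(\langle y,X\rangle),\qquad f_x(y)=x^\kappa f(y/x).$$

**Lemma 5.5.** *There is $\beta>0$, depending only on $\kappa$ and $r$, such that*
$$|f(y)|\le C|y|^\kappa,\qquad |f(y)-f(y')|\le C|y|^{\kappa-\beta}|y-y'|^\beta\quad\text{if }|y-y'|\le|y|.\tag{5.14}$$
*Moreover, for $0<t\le1$ and any stopping time $\tau\le\tau_t$,*
$$\big|f(y)-\mathbb E_y[f(Y_\tau);\tau<\infty]\big|\le C|y|^\kappa t^\beta.\tag{5.15}$$

*Proof.* The first bound follows from (5.12). There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$,
$$|\phi(Z)-\phi(Z')|\le C\eta\,\mathbf 1_{\{|Z|>\eta_0\}}+C\,\mathbf 1_{\{|Z-Z'|>\eta\}} .$$
Take $Z=\langle y,X\rangle$. The first term then has mean at most $C\eta|y|^\kappa$.

If $Z'=\langle y',X\rangle$, the second term has mean at most $C(|y-y'|/\eta)^\kappa$ by (5.12). In setting (P), apply that bound to the entrywise absolute value of $y-y'$. The choice $\eta=\eta_0(|y-y'|/|y|)^{\kappa/(1+\kappa)}$ gives (5.14).

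If $Z'$ is the last term of (5.4), then $\mathbb E\phi(Z')=\mathbb E_y[f(Y_\tau);\tau<\infty]$. By lemma 5.4 the second term has mean at most $C\eta^{-r}|y|^\kappa t^{r-\kappa}$. The choice $\eta=\eta_0t^{(r-\kappa)/(1+r)}$ gives (5.15). We take for $\beta$ the smaller of the two exponents. ∎

### 5.4. Harmonic functions

Let $\mathcal H_D$ be the vector space of functions $u$ on $\mathcal Y_D$ that satisfy (5.14) with some constant, and
$$u(y)=\mathbb E_y\,u(Y_1).$$

The functions $f_x$ satisfy (5.14) uniformly in $x$, and $\mathcal Y_D$ is separable. So every sequence $x\to\infty$ has a subsequence along which $f_x$ converges uniformly on compact sets. *Every such limit belongs to $\mathcal H_D$.* To see this, apply (5.15) at $y/x$ with $\tau=1$ and $t=\Psi(y/x)^{1/s}$, and use dominated convergence.

Choose $\phi\ge0$ equal to $1$ outside the unit ball. In setting (P), use for the moment the solution with $R_t=(1,\ldots,1)^\top$. By (5.13), any limit is a function $h_D\in\mathcal H_D$ such that
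$$h_D(y)\ge c_J|y|^\kappa\quad\text{on }L_J,\text{ for every }J.\tag{5.16}$$

For $u\in\mathcal H_D$, the martingale $u(Y_n)$ tends to $0$. By (5.7) and lemma 5.2, it is dominated by an integrable variable up to $\tau_x$, and also up to the first entrance in $L$. For either of these times $\tau$,
$$u(y)=\mathbb E_y[u(Y_\tau);\tau<\infty].\tag{5.17}$$
This gives a maximum principle: *if $u\ge0$ on $L$, then $u\ge0$ everywhere.*

We now define *admissible pairs* $(\rho,z)$. In setting (P), they consist of the rate and the profile of an expanding product. In setting (L), $\rho$ is any real number with $|\rho|>1$ and $z=(a_{k+1})_{k\ge0}$. Below, $\theta$ ranges over the nonzero columns of size $D$, nonnegative in setting (P), and $\theta z=(\theta z_k)_{k\ge0}$. Given an admissible pair, we increase $J$ so that all the $\theta z$ lie in $L$.

**Lemma 5.6.** *Let $w\in\mathcal H_D$ satisfy $\inf_{y\in L}w(y)/|y|^\kappa=0$. Then for every $l\ge0$,*
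$$\inf_\theta\ |\theta|^{-\kappa}\max_{0\le i\le l}w(\rho^i\theta z)=0 .$$

*Proof.* By the maximum principle, $w\ge0$. Consider the cone
$$L'=\{y\ne0:|\pi(y)|\ge\delta|y|\}\ \text{ in setting (P)},\qquad L'=\{y\ne0:|y_0|\ge\delta|y|\}\ \text{ in setting (L)}.$$
Let $\delta$ be small. For each $y\in L$ there is a time $n$ at which, with probability at least $c$, we have $Y_n\in L'$ and $|Y_n|\ge c|y|$. This follows from lemma 5.1(iv), together with (5.2) and $v_0\ne0$ in setting (P). Since $w(y)=\mathbb E_yw(Y_n)$, we conclude that $\inf_{L'}w/|y|^\kappa=0$.

Fix $\epsilon\in(0,1)$. We claim that there is $\eta>0$ with the following property. For each $y\in L'$ there are $\theta$, with $|\theta|\ge c|y|$, and times $n_0,\ldots,n_l$ such that
$$\mathbb P_y\big(|Y_{n_i}-\rho^i\theta z|\le\epsilon|\rho^i\theta z|\big)\ge\eta,\qquad 0\le i\le l.$$
In setting (P), take $\theta=\rho^m\pi(y)$ with $m$ large and use (3.2). With positive probability the coefficients follow the word defining $T$, repeated $m+l$ times, as closely as we wish. This suffices because $T_\alpha$ is continuous in $\alpha$, uniformly on bounded sets. In setting (L), take $\theta=my_0$ with $m$ large and $n_i=1$. On the event $|\xi_0-\rho^im|\le1$ we have $|Y_1-\rho^i\theta z|\le2|y|$. The claim follows in both cases.

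Harmonicity, nonnegativity and (5.14) now give
$$w(y)\ge\eta\big(w(\rho^i\theta z)-C\epsilon^\beta|\rho^i\theta|^\kappa\big),\qquad 0\le i\le l.$$
Divide by $|\theta|^\kappa$ and choose $y\in L'$ with $w(y)/|y|^\kappa$ arbitrarily small. The infimum in the statement is thus at most $C\epsilon^\beta|\rho|^{l\kappa}$, and $\epsilon$ is arbitrary. ∎

**Lemma 5.7.** *Let $u\in\mathcal H_D$.*

*(i) If $u(\theta z)=0$ for all $\theta$, for one admissible pair, then $u=0$.*

*(ii) We have $u(ty)=|t|^\kappa u(y)$ for all $t>0$, and for all $t\neq0$ in setting (L).*

*(iii) $\mathcal H_1=\mathbb R\,h_1$.*

*Proof.* (i) By (5.16), $\lambda=\sup_Lu/h_D$ is finite. Apply lemma 5.6 to $w=\lambda h_D-u$ with $l=0$. Since $w(\theta z)=\lambda h_D(\theta z)$, we get $\lambda=0$. Hence $u\le0$ by the maximum principle. The same holds for $-u$.

(ii) Every element of $\mathcal H_D$ is a difference of two elements that dominate $h_D$, by (5.16) and the maximum principle. So assume $u\ge h_D$. For an admissible pair put
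$$\tilde u(y)=|\rho|^{-\kappa}u(\rho y).$$
This function is in $\mathcal H_D$, because the dual chain is linear. Let $\lambda=\sup_L\tilde u/u$, which is finite and positive, and apply lemma 5.6 to $\lambda u-\tilde u$. For every $l$ and every $\epsilon\in(0,\lambda)$ there is $\theta$ such that
$$u(\rho^{i+1}\theta z)\ge(\lambda-\epsilon)|\rho|^\kappa\,u(\rho^i\theta z),\qquad 0\le i\le l.$$
Multiply these inequalities. The ratio $u(y)/|y|^\kappa$ is bounded above and below on $L$, so $(\lambda-\epsilon)^{l+1}\le C$, with $C$ independent of $l$ and $\epsilon$. Hence $\lambda\le1$.

The same argument, applied to $\tilde u-\lambda'u$ with $\lambda'=\inf_L\tilde u/u$, gives $\lambda'\ge1$. Thus $\tilde u=u$ on $L$, and then everywhere.

The numbers $t$ such that $u(t\,\cdot)=|t|^\kappa u$ form a closed multiplicative group, and this group contains every admissible $\rho$. In setting (P) we conclude by (P3). In setting (L) the conclusion is immediate.

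(iii) By (ii), the function $u-\big(u(z)/h_1(z)\big)h_1$ vanishes at every $\theta z$. Apply (i). ∎

### 5.5. Proof of theorem 3.1

Let $e\in\mathcal Y_1$ be the sequence for which $\langle e,X\rangle$ is the first coordinate of $X_0$, and put $h=h_1/h_1(e)$. By (5.16) and lemma 5.7, $h$ has the stated properties.

**Proof of (a).** Take $D=1$ and a test function $\phi$. Set
$$\ell(x)=f_x(e),\qquad u_x=f_x-\ell(x)h .$$
Every subsequential limit of $u_x$ lies in $\mathcal H_1$ and vanishes at $e$, so it is zero. Thus $u_x\to0$ uniformly on compact sets, and $|u_x(y)|\le C|y|^\kappa$. It remains to prove that $\ell(x)$ converges.

For $b\ge1$ consider the measures
$$\nu_b=b^\kappa\,\mathbb P_e\big(Y_{\tau_b}/b\in\cdot\,,\ \tau_b<\infty\big).$$
By (5.6) and (5.7), their masses and their moments of order $r$ are bounded uniformly in $b$.

These measures are also tight. Fix $k\ge1$. For $i\ge k$, the term $Y_n(i)$ is the term of index $n+i$ in $\sum_{m<n}W_m\zeta_m$, with the second choice of $\zeta_m$ in lemma 5.4. That lemma gives
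$$\sup_b\int\big|(y_i)_{i\ge k}\big|^r\,\nu_b(dy)\le C\,\mathbb E\big|(A_{0,j})_{j>k}\big|^r ,$$
which tends to $0$ as $k\to\infty$. Bounded sets with uniformly small tails are relatively compact in $\mathcal Y_1$, and tightness follows. Since $r>\kappa$, we deduce that
$$\lim_{x\to\infty}\ \sup_{b\ge1}\int|u_x|\,d\nu_b=0.\tag{5.18}$$

Let $x\ge1$ and apply (5.15) with $y=e/(bx)$, $t=1/x$ and $\tau=\tau_t$. After rescaling, uniformly in $b$,
$$\ell(bx)=\int f_x\,d\nu_b+O(x^{-\beta}).$$
By (5.17) and homogeneity, $\int h\,d\nu_b=1$. Therefore
$$|\ell(bx)-\ell(x)|\le\int|u_x|\,d\nu_b+Cx^{-\beta}.$$
By (5.18), $\ell$ satisfies the Cauchy criterion. Hence $f_x(y)\to\ell(\infty)h(y)$ for every $y$.

This holds for every test function. In view of (5.12), the measures $x^\kappa\mathbb P(\langle y,X\rangle/x\in\cdot)$ converge to $h(y)\mu$, for a measure $\mu$ on $\mathbb R\setminus\{0\}$. This measure is homogeneous, so it has no atoms. Assertion (a) follows with $c_*=\mu((1,\infty))$.

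**Proof of (c).** Let $D$ be arbitrary and fix an admissible pair. For each $\theta$,
$$f_x(\theta z)=x^\kappa\,\mathbb E\,\phi\big(\theta\langle z,X\rangle/x\big)$$
converges, by the case $D=1$. Two subsequential limits of $f_x$ thus agree at every $\theta z$. By lemma 5.7(i) they agree everywhere, so $f_x(y)$ converges for every $y\in\mathcal Y_D$. Choose $y$ so that $\langle y,X\rangle=(X_0,\ldots,X_{-n})$. The limit measure is nonzero if $c_*>0$.

**Proof of (b).** The first two assertions follow from (5.13), using $h(-y)=h(y)$ in setting (L).

In setting (P), lemma 5.1(iii), lemma 5.3 and (5.2) give, for all $i$ and $i'$,
$$\mathbb P\big(\sup_nG_n(i,i')\ge x\big)\ge cx^{-\kappa},\qquad x\ge1.\tag{5.19}$$
Suppose that $c_*=0$. Take $D=1$ and a test function $\phi\ge0$ equal to $1$ on $[1,\infty)$. Then $\ell(\infty)=0$.

Fix a coordinate $i$, a small $t>0$ and $x\ge1/t$. Start the chain at $e/x$, and let $\sigma$ be the first time at which the $i$-th entry of $W_n$ reaches $t$. By (5.19) and (5.6), there is a constant $M$ such that
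$$\mathbb P_{e/x}(\sigma<\tau_{Mt})\ge c(tx)^{-\kappa}.$$
On this event $f(Y_\sigma)\ge\mathbb P(tX_{0,i}\ge1)$, because $X$ is nonnegative. Apply (5.15) at time $\sigma\wedge\tau_{Mt}$, multiply by $x^\kappa$ and let $x\to\infty$. We obtain
$$0\ge c\,t^{-\kappa}\,\mathbb P(X_{0,i}\ge1/t)-Ct^\beta .$$
So $X_0$ has finite moments of every order $p<\kappa+\beta$. ∎

### 5.6. Proof of proposition 3.1

By positivity, $\kappa_n$ is nonincreasing and $\kappa_n\ge\kappa$. Let $g_n(x)$ be the probability in (5.19), with $i=i'=1$, for the truncated coefficients. It is supermultiplicative by the first relation in (5.2). The argument of Step 1 of lemma 5.3 then gives $g_n(x)\le x^{-\kappa_n}$ for $x>1$.

Monotone convergence and (5.19) at the point $2x$ give $\liminf_ng_n(x)\ge cx^{-\kappa}$. Thus
$$\lim_n\kappa_n\le\kappa+\frac{|\log c|}{\log x},$$
and we let $x\to\infty$. ∎

## Appendix

The following criterion was used to check (P3). Let $\alpha$ be a sequence of nonnegative matrices with $|\alpha|<\infty$, where $s\le1$. Put $\alpha(\omega)=\sum_j\alpha_j\omega^j$ for complex $|\omega|<1$.

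**Proposition A.1.** *Let $\rho>1$. Assume that $\det(I-\alpha(\omega))$ has a simple zero at $1/\rho$ and no other zero in the disc $|\omega|\le1/\rho$. Then $T_\alpha$ satisfies (3.2) with rate $\rho$.*

*Proof.* For some $\rho_1\in(1,\rho)$ and some matrix $\Pi$ of rank one, the function
$$(I-\alpha(\omega))^{-1}-\frac{\Pi}{1-\rho\omega}$$
is holomorphic near the disc $|\omega|\le1/\rho_1$. The Taylor coefficients of $(I-\alpha(\omega))^{-1}$ are nonnegative, so $\Pi$ is nonnegative. Write $\Pi=vv'$, with a nonnegative column $v$ and a nonnegative row $v'$.

The sequence $w_m=(T_\alpha^my)_0$ has generating function $\big(\sum_ky_k\omega^k\big)(I-\alpha(\omega))^{-1}$. By Cauchy's formula, uniformly in $|y|\le1$,
$$w_m=\rho^m\pi(y)v'+O(\rho_1^m),\qquad \pi(y)=\sum_k\rho^{-k}y_kv .$$
Moreover
$$(T_\alpha^ny)_k=y_{n+k}+\sum_{l=1}^nw_{n-l}\alpha_{k+l}.$$
With $z_k=v'\sum_{l\ge1}\rho^{-l}\alpha_{k+l}$, subadditivity gives
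$$\big|\rho^{-n}T_\alpha^ny-\pi(y)z\big|^s\le C(\rho_1/\rho)^{ns}.$$
Comparing first coordinates shows that $z_0=v'\ne0$. ∎

For $d=1$, the hypothesis holds when $\sum_j\alpha_j>1$ and the support of $\alpha$ has greatest common divisor $1$. Indeed $\alpha(\omega)$ has a positive derivative on $(0,1)$, and aperiodicity excludes the other zeros.
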